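\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{On the Bachelier--drawdown equation for semimartingales with a discontinuous maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all semimartingales $X$ for which the Bachelier equation $dY_t=\varphi(\ov Y_{t-})\,dX_t$ has a pathwise unique strong solution for every positive Borel $\varphi$ with $\varphi$ and $1/\varphi$ locally bounded. They are those for which the jump times of the running maximum $\ov X$ are almost surely well ordered. For every other semimartingale, pathwise uniqueness fails for some continuous $\varphi$ with values in $[1,2]$. The same criterion governs the drawdown equation with a general Borel drawdown function. Until now these equations had been solved in this generality only for continuous $\ov X$.

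We also show that a modulus of continuity guarantees well-posedness for all semimartingales exactly when it satisfies Osgood's condition. For L\'evy processes our criterion becomes an integral test. With a Brownian component it says that the positive jumps are summable.
\end{abstract}

\section{Introduction}

The processes $M^U(X)=U(\ov X)-U'(\ov X)(\ov X-X)$, where $\ov X_t=\sup_{s\le t}X_s$, go back to the work of Az\'ema and Yor \cite{AY} on the Skorokhod embedding. Carraro, El Karoui and Ob\l\'oj \cite{CEO} used them to solve an equation of Bachelier, $dY=\varphi(\ov Y)\,dX$, and the equivalent drawdown equation. Their Theorems 3.1 and 3.4 give strong existence and pathwise uniqueness with no regularity of the coefficient. They assume that $X$ is \emph{max-continuous}, that is, $\ov X$ is continuous, and they look for $Y$ in the same class. Continuity of the maximum is also assumed in the later work on drawdown constraints by Cherny and Ob\l\'oj \cite{CO} and by Kardaras, Ob\l\'oj and Platen \cite{KOP}, and in the pathwise version of Hirai \cite{Hi}. It excludes models as simple as a Brownian motion with occasional upward jumps.

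In this paper we find the exact hypothesis. The equations are well posed for every coefficient if and only if, almost surely, there is no strictly decreasing sequence of jump times of $\ov X$. The sizes of the jumps play no role, and neither does any other feature of the law of $X$.

In Section \ref{sec:AY} we extend the Az\'ema--Yor formula to a maximum with jumps, and we introduce the Stieltjes equation $dS=\varphi(S_-)\,dA$ with an increasing driver. In Section \ref{sec:bach} we reduce both stochastic equations to it and state the characterization, Theorems \ref{thm:bach} and \ref{thm:DD}. We then find the moduli of continuity which work for all semimartingales, and we treat L\'evy processes.

Section \ref{sec:nonuniq} proves the necessity of the criterion, which is the main difficulty. Continuous nondegenerate coefficients without pathwise uniqueness were constructed by Barlow \cite{Ba} for Brownian motion and by Bass, Burdzy and Chen \cite{BBC} for symmetric stable processes; see Hess-Childs and Rowan \cite{HR} for a recent analogue with additive noise. In the other direction, Ren \cite{Re} proved uniqueness for stable subordinators when $\varphi$ is positive, continuous and nondecreasing. As in \cite{Ba,BBC}, we let oscillations of $\varphi$ at many scales separate two approximate solutions. Those papers rely on the law of the driver, about which we know nothing here. We therefore freeze the path of the driver and draw the coefficient at random.

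\section{Az\'ema--Yor processes with a discontinuous maximum}\label{sec:AY}

We work on a filtered space $(\Omega,\F,(\F_t),\p)$ satisfying the usual conditions. Semimartingales are c\`adl\`ag and have deterministic initial values. A Borel function $\varphi:[a^*,\infty)\to(0,\infty)$ is \emph{admissible} if $\varphi$ and $1/\varphi$ are locally bounded. Solutions $Y$ are considered up to their explosion time $\zeta$, so that $\ov Y_{\zeta-}=\infty$ when $\zeta<\infty$. Computations are tacitly carried out for processes stopped at $n\wedge\inf\{t:Y_t\ge n\}$.

A solution is \emph{strong} if it is adapted to the augmented filtration of $X$. An \emph{extension} is a larger filtered probability space on which all $(\F_t)$-martingales remain martingales (a very good extension in the sense of \cite{JM2}). As usual, \emph{pathwise uniqueness} means that on every extension any two solutions are indistinguishable. An equation is \emph{well posed} if it has a strong solution and pathwise uniqueness holds.

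We use the measurable projection theorem several times: if $\mathcal G$ is a complete $\sigma$-field on $\Omega$ and $E$ is Polish, then the projection on $\Omega$ of a set in $\mathcal G\otimes\mathcal B(E)$ belongs to $\mathcal G$.

\subsection{Definition and properties}

\begin{definition}
A semimartingale $X$ is \emph{max-ordered} if the jump times of $\ov X$ are a.s.\ well ordered. Equivalently, a.s.\ every $t\ge0$ is followed by an interval $(t,t')$ in which $\ov X$ does not jump.
\end{definition}

Jump times are thus allowed to accumulate from the left. The next lemma holds for all semimartingales. It is a form of the balayage formula; compare \cite{NY} and \cite[Section 2]{CEO}.

\begin{lemma}\label{lem:bal}
Let $X$ be a semimartingale. Let $S$ be an adapted c\`adl\`ag process in $\mathbb R^d$ whose components are nondecreasing and satisfy $dS^i\ll d\ov X$. Let $f\ge0$ be Borel and locally bounded, and put $Z=z+\int f(S_-)\,dX$. Then
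\begin{equation}\label{eq:bal}
\ov Z=z+\int f(S_-)\,d\ov X,\qquad \ov Z-Z=f(S)(\ov X-X),\qquad \ov Z_--Z_-=f(S_-)(\ov X_--X_-).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=\ov X-X$. It vanishes at the jump times of $\ov X$, and $\ov X$ is constant just to the right of any $t$ with $R_t>0$. Hence $d\ov X$ is carried by $\{R=0\}$. For $f\in C^1$, integration by parts gives
\[
d\big(f(S)R\big)=f(S_-)\,dR+R\,df(S)=f(S_-)\,dR .
\]
By the monotone class theorem and localization, $f(S)R=\int f(S_-)\,dR$ for all locally bounded Borel $f$. Thus $Z=B-f(S)R$, where $B=z+\int f(S_-)\,d\ov X$. We have $Z\le B$, with equality on $\{R=0\}$, a set which contains $0$ and carries $dB$. Therefore $\ov Z=B$. For the last identity, subtract the jump $f(S_-)\Delta R$ and note that $f(S)R=f(S_-)R$.
\end{proof}

\subsection{The equation for the maximum}

Let $A$ be nondecreasing and c\`adl\`ag with $A_0=0$, and consider
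\begin{equation}\label{eq:S}
S_t=a^*+\int_0^t\varphi(S_{s-})\,dA_s .
\end{equation}
Put $g(\ell)=A_{t-}$ if $\ell\in(A_{t-},A_t)$ for some $t$, and $g(\ell)=\ell$ otherwise. By a change of variables, $S_t=x(A_t)$ solves \eqref{eq:S} whenever
\begin{equation}\label{eq:x}
x(\ell)=a^*+\int_0^\ell\varphi\big(x(g(s))\big)\,ds,\qquad \ell\ge0 .
\end{equation}

\begin{lemma}\label{lem:det}
Let $\varphi$ be admissible.

\textup{(a)} If the jump times of a path $A$ are well ordered, then \eqref{eq:S} has exactly one solution.

\textup{(b)} If $A$ is a process and \eqref{eq:S} has exactly one solution for almost every path, then this solution is adapted to the augmented filtration of $A$.
\end{lemma}

\begin{proof}
(a) Let $V(y)=\int_{a^*}^y dz/\varphi(z)$. If $A$ has no jumps in $(t,t')$, then the substitution rule for continuous increasing functions shows that on this interval \eqref{eq:S} is equivalent to
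\begin{equation}\label{eq:V}
V(S_s)=V(S_t)+A_s-A_t .
\end{equation}
Moreover, $S_t=S_{t-}+\varphi(S_{t-})\Delta A_t$. So a bounded solution on $[0,t)$ has a unique continuation to $t$ and slightly beyond. Hence two solutions cannot separate, and a maximal solution can end at a finite time only by exploding.

(b) Let $B$ be a Borel set. The pairs $(\omega,s)\in\Omega\times D[0,t]$ such that $s$ solves \eqref{eq:S} on $[0,t]$ and $s(t)\in B$ form a product measurable set, which involves $A$ only up to time $t$. Its projection is a.s.\ $\{t<\zeta,\ S_t\in B\}$.
\end{proof}

The converse of (a) holds for random drivers, with a single deterministic coefficient. Section \ref{sec:nonuniq} is devoted to its proof.

\begin{theorem}\label{thm:non}
Let $A$ be adapted, and suppose that with positive probability its jump times are not well ordered. Then there are a continuous function $\varphi:[a^*,\infty)\to[1,2]$ and an extension on which \eqref{eq:S} has two adapted solutions that are not indistinguishable.
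\end{theorem}

\section{The Bachelier--drawdown equation}\label{sec:bach}

\subsection{The Bachelier equation}

For a semimartingale $X$ with $X_0=a$ we consider
\begin{equation}\label{eq:bach}
dY_t=\varphi(\ov Y_{t-})\,dX_t,\qquad Y_0=a^* .
\end{equation}
The left limit makes the integrand predictable. For max-continuous $Y$ this is the equation of \cite{CEO}.

\begin{theorem}\label{thm:bach}
Let $X$ be any semimartingale. For admissible $\varphi$, the solutions of \eqref{eq:bach} are exactly the processes
\begin{equation}\label{eq:Y}
Y=S-\varphi(S)(\ov X-X),
\end{equation}
where $S$ is an adapted solution of \eqref{eq:S} with $A=\ov X-a$, and then $\ov Y=S$. Furthermore, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $X$ is max-ordered.
\item[\textup{(b)}] Equation \eqref{eq:bach} is well posed for every admissible $\varphi$.
\item[\textup{(c)}] Pathwise uniqueness holds in \eqref{eq:bach} for every continuous $\varphi$ with values in $[1,2]$.
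\end{itemize}
\end{theorem}

\begin{rem}
If $\ov X$ is continuous, then \eqref{eq:V} gives $S=U(\ov X)$ with $U(x)=V^{-1}(x-a)$, and \eqref{eq:Y} reads $Y=M^U(X)$. This recovers \cite[Theorem 3.1]{CEO} for admissible $\varphi$, with uniqueness among all solutions and not only the max-continuous ones.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:bach}]
Let $S$ be an adapted solution of \eqref{eq:S} and put $Y=a^*+\int\varphi(S_-)\,dX$. Lemma \ref{lem:bal} gives $\ov Y=S$ and \eqref{eq:Y}, so $Y$ solves \eqref{eq:bach}.

Conversely, if $Y$ solves \eqref{eq:bach}, then $X=a+\int dY/\varphi(\ov Y_-)$. Lemma \ref{lem:bal}, applied to the semimartingale $Y$ with $S=\ov Y$ and $f=1/\varphi$, gives $d\ov X=d\ov Y/\varphi(\ov Y_-)$ and $\ov X-X=(\ov Y-Y)/\varphi(\ov Y)$. These are \eqref{eq:S} and \eqref{eq:Y}.

The correspondence is valid on every extension. So (a)$\Rightarrow$(b) follows from Lemma \ref{lem:det}, and (c)$\Rightarrow$(a) from Theorem \ref{thm:non}. The implication (b)$\Rightarrow$(c) is trivial.
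\end{proof}

\subsection{Drawdown constraint and drawdown equation}

Call $w$ a \emph{Borel drawdown function} if $\varphi(y)=y-w(y)$ is admissible. A process $Y$ satisfies the \emph{$w$-drawdown constraint} if $Y>w(\ov Y)$ and $Y_->w(\ov Y_-)$. Call $X$ \emph{positive} if $X>0$ and $X_->0$. We do not assume that $w$ is monotone, and we leave aside the stopping at zero and at a cap which \cite{CEO} allows. The drawdown equation is
\begin{equation}\label{eq:DD}
dY_t=\big(Y_{t-}-w(\ov Y_{t-})\big)\frac{dX_t}{X_{t-}},\qquad Y_0=a^* .
\end{equation}

\begin{theorem}\label{thm:DD}
Let $X$ be any positive semimartingale, $X_0=a$. For a Borel drawdown function $w$, the solutions of \eqref{eq:DD} are exactly the processes
\begin{equation}\label{eq:YDD}
Y=w(S)+\big(S-w(S)\big)X/\ov X,
\end{equation}
where $S$ is an adapted solution of \eqref{eq:S} with $A=\int d\ov X/\ov X_-$. They have $\ov Y=S$ and satisfy the $w$-drawdown constraint. The following are equivalent.
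\begin{itemize}
\item[\textup{(a)}] $X$ is max-ordered.
\item[\textup{(b)}] Equation \eqref{eq:DD} is well posed for every Borel drawdown function.
\item[\textup{(c)}] Pathwise uniqueness holds in \eqref{eq:DD} for every continuous $w$ with $1\le y-w(y)\le2$.
\end{itemize}
Conversely, let $Y$ be any semimartingale with $Y_0=a^*$ which satisfies the $w$-drawdown constraint. Then $Y$ solves \eqref{eq:DD} for a unique positive $X$ with $X_0=a$, namely
\begin{equation}\label{eq:Xhat}
\widehat X=B\,\frac{Y-w(\ov Y)}{\ov Y-w(\ov Y)},\qquad\text{where}\quad dB=\frac{B_-\,d\ov Y}{\ov Y_--w(\ov Y_-)},\quad B_0=a .
\end{equation}
\end{theorem}

\begin{proof}
Given $S$, put $Y=a^*+\int\varphi(S_-)\,dX/\ov X_-$ and apply Lemma \ref{lem:bal} with the pair $(S,\ov X)$. We obtain $\ov Y=S$, formula \eqref{eq:YDD}, and $Y_--w(S_-)=\varphi(S_-)X_-/\ov X_-$. So $Y$ satisfies the constraint and solves \eqref{eq:DD}.

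Next let $Y$ be any semimartingale starting from $a^*$, and apply Lemma \ref{lem:bal} to $Y$ with the pair $(\ov Y,B)$. It shows that $a+\int B_-\,dY/\varphi(\ov Y_-)$ equals $\widehat X$, that its running maximum is $B$, and that $\widehat X_-=B_-(Y_--w(\ov Y_-))/\varphi(\ov Y_-)$. If $Y$ satisfies the constraint, then $\widehat X$ is positive and \eqref{eq:DD} holds with $X=\widehat X$. If $Y$ solves \eqref{eq:DD} for some $X$, then $d\widehat X=\widehat X_-\,dX/X_-$, and hence $\widehat X=X$. In that case $\ov X=B$, which gives \eqref{eq:S} for $S=\ov Y$, and \eqref{eq:YDD}.

Finally, $A$ and $\ov X$ have the same jump times, so the equivalence follows as in Theorem \ref{thm:bach}.
\end{proof}

\subsection{Coefficients which work for every semimartingale}

Let $m$ be concave and nondecreasing on $[0,\infty)$, positive on $(0,\infty)$, with $m(0+)=m(0)=0$. We say that $\varphi$ has \emph{modulus $m$} if $|\varphi(y)-\varphi(z)|\le Cm(|y-z|)$ on each bounded interval, with $C$ depending on the interval.

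\begin{prop}\label{prop:osgood}
If $\int_{0+}dx/m(x)=\infty$, then \eqref{eq:bach} and \eqref{eq:DD} are well posed for every semimartingale (positive in the case of \eqref{eq:DD}) and every admissible $\varphi$ with modulus $m$. If the integral converges, then in each equation uniqueness fails for some deterministic $X$ and some nonincreasing $\varphi$ with modulus $m$ and values in $[1,2]$.
\end{prop}

\begin{rem}
In the counterexample $w(y)=y-\varphi(y)$ is continuous and increasing. So the monotonicity imposed on $w$ in \cite{CEO} does not make \eqref{eq:DD} well posed for all $X$. We do not characterize the drivers which work for all \emph{monotone} $w$, since our proof of Theorem \ref{thm:non} does not produce a monotone coefficient.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:osgood}]
It suffices to consider \eqref{eq:S} path by path. Suppose that the integral diverges. By truncation we may assume that $\varphi$ is bounded and $C$ is global. Replacing $g(s)$ by $(g(s)-1/n)^+$ in \eqref{eq:x} and applying the Arzel\`a--Ascoli theorem gives existence. If $S,S'$ are two solutions and $\eta>0$, then $|S-S'|\le G:=\eta+C\int m(|S_--S'_-|)\,dA$. As $1/m$ is nonincreasing,
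\[
\int_\eta^{G_t}\frac{dx}{m(x)}\le\int_0^t\frac{dG_s}{m(G_{s-})}\le CA_t .
\]
Letting $\eta\to0$ gives $S=S'$, and Lemma \ref{lem:det}(b) applies.

Suppose that the integral converges. We may take $a^*=0$ and replace $m(x)$ by $m(x)\wedge\sqrt x$. Put $\delta_n=2^{-n}$, $\eps_n=m(\delta_n)$ and $\Delta_n=3\delta_n/\eps_n$, so that $\sum\Delta_n<\infty$. Choose $n_0\ge1$ with $\sum_{n\ge n_0}\eps_n\le1$, and set
\[
c_n=2-\sum_{k>n}\eps_k,\qquad y_n=\sum_{k>n}(\delta_k+c_{k-1}\Delta_k).
\]
For $n\ge n_0$ let $\varphi$ decrease linearly from $c_n$ to $c_{n-1}$ on $I_n=[y_n,y_n+\delta_n]$. Let it be constant on the complementary intervals, and continuous. On an interval which meets just one $I_n$, concavity gives the modulus $m$. If an interval meets several, and $n$ is the smallest index, then its length is at least $\Delta_{n+1}\ge3\sqrt{\delta_{n+1}}$, while $\varphi$ varies on it by at most $\sum_{k\ge n}\sqrt{\delta_k}\le2\Delta_{n+1}$. So $\varphi$ has modulus $m$.

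The map $y\mapsto y+\varphi(y)\Delta_n$ sends $y_n+\delta_n$ to $y_{n-1}$, and $y_n$ to $y_{n-1}+\delta_{n-1}$. Hence for $A_t=\sum_{n\ge n_0}\Delta_n\1_{t\ge1/n}$ there are two solutions, which sit at opposite ends of $I_n$ during $[1/(n+1),1/n)$. Take $X=a+A$ in \eqref{eq:bach}, and the solution of $dX=X_-\,dA$ in \eqref{eq:DD}.
\end{proof}

\subsubsection*{An illustrative example}

Let $X$ be a L\'evy process with $X_0=0$ and L\'evy measure $\Pi$. Let $\tau$ be an independent standard exponential time and $I=-\inf_{s\le\tau}X_s$. Then $X$ is max-ordered if and only if
\begin{equation}\label{eq:levy}
\int_{(0,\infty)}\p(I<y)\,\Pi(dy)<\infty .
\end{equation}
Indeed, $\ov X$ jumps at $t$ when $\Delta X_t>\ov X_{t-}-X_{t-}$, and $\ov X_\tau-X_\tau$ has the law of $I$ by time reversal. By the compensation formula, the integral is the mean number of jumps of $\ov X$ before $\tau$. So \eqref{eq:levy} is sufficient. Conversely, if $X$ is max-ordered, then the first jump time of $\ov X$ is positive, and $X=\ov X$ at that time. The jump times then form a possibly terminating renewal process, and the mean is finite.

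For a subordinator, \eqref{eq:levy} says that $\Pi$ is finite. Thus every subordinator of infinite activity admits a continuous $\varphi$ with values in $[1,2]$ for which $dY=\varphi(Y_-)\,dX$ is not pathwise unique.

If $X$ has a Brownian component, then its descending ladder height process has a positive drift, so $\p(I<y)\asymp y$ as $y\downarrow0$; see \cite[Chapters III and VI]{Be}. In this case the equivalent conditions of Theorem \ref{thm:bach} hold if and only if $\int_{(0,1)}y\,\Pi(dy)<\infty$.

\section{Failure of uniqueness when jumps accumulate from the right}\label{sec:nonuniq}

We now prove Theorem \ref{thm:non}, with $a^*=0$. We start from two paths which use independent random coefficients at the jumps of $A$. We then transfer this randomness, one binary digit at a time, to a rapidly oscillating function of the position. At each stage the remaining noise keeps the two paths apart, so that they read independent values of the new digit. In the limit no noise is left in the equation, but the paths are still different.

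\subsection{Paths in a random environment}

Let $\rho$ be the infimum of the limits of strictly decreasing sequences of jump times of $A$. When finite, $\rho$ is itself such a limit. It is a stopping time, because $\{\rho<t\}$ is the projection of the set of pairs consisting of $\omega$ and such a sequence in $(0,t)$. Fix $T$ with $\p(\rho<T)>0$.

Let $(T_j)$ be stopping times with disjoint graphs which exhaust the jumps of $A$; we ignore indices with $T_j=\infty$. The \emph{gaps} are the intervals $(g_j,d_j)=(A_{T_j-},A_{T_j})$, of length $\Delta_j$. Let $K$ be the complement of their union in $[0,\infty)$. Gap $j$ is \emph{early} if $T_j\le\rho$, and \emph{late} otherwise.

Until Section \ref{sec:constr} we fix a path of $A$ with $\rho<T$, and we put $\ell_0=A_\rho$ and $L=A_T>\ell_0$. Early gaps lie in $[0,\ell_0]$, late gaps have $g_j>\ell_0$, and
\begin{equation}\label{eq:acc}
\text{every interval $(\ell_0,\ell)$ with $\ell>\ell_0$ contains a late gap.}
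\end{equation}
The symbols $\PP$ and $\EE$ refer to auxiliary randomness, independent of $\F$.

The noise will have its law in the following class, known from \cite{SV}. Put $p=1/10$. Let $\mathcal M$ be the set of laws of $\sum_{k\ge1}2^{-k}b_k$, where $b_k\in\{0,1\}$ and $\PP(b_k=1\mid b_1,\dots,b_{k-1})\in[p,1-p]$. It is weakly compact, and each $\mu\in\mathcal M$ gives mass between $p^k$ and $(1-p)^k$ to dyadic intervals of length $2^{-k}$. So the distribution functions $F_\mu$ are equicontinuous homeomorphisms of $[0,1]$, and $F_\mu^{-1}$ is continuous in $\mu$ for the uniform norm. By compactness there is $c_0>0$ with
\begin{equation}\label{eq:c0}
\int_0^1(u-\tfrac12)F_\mu^{-1}(u)\,du\ge c_0,\qquad\mu\in\mathcal M .
\end{equation}
If $\PP(b=1)\in[p,1-p]$ and the conditional laws of $\xi$ given $b$ are in $\mathcal M$, then the law of $(b+\xi)/2$ is in $\mathcal M$.

\begin{definition}
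Let $D_n=\{1+k2^{-n}:0\le k<2^n\}$.

An \emph{environment of order $n$} is a right-continuous process $(\psi(y):y\ge0)$ with values in $D_n$, adapted to a filtration $(\mathcal E_y)$ and constant between the points of an $(\mathcal E_y)$-Poisson process of finite rate $\Lambda$.

A \emph{rule of order $n$} is a deterministic family $\theta=(h_c,\mu_{j,c})$, indexed by $c\in D_n$ and $j\ge1$, with $h_c\in[c,c+2^{-n}]$ and $\mu_{j,c}\in\mathcal M$. We write $f_{j,c}=c+2^{-n}F^{-1}_{\mu_{j,c}}$. The rules form a compact metrizable space $\Theta_n$.
\end{definition}

Let $\mathcal C$ be the compact set of paths with $x(0)=0$ and $1\le\dot x\le2$, under locally uniform convergence. Given $\psi$, $\theta$ and a sequence $u=(u_j)$ in $[0,1]$, define $x=x[\psi,\theta,u]\in\mathcal C$ by
\begin{equation}\label{eq:path}
\dot x=f_{j,\psi(x(g_j))}(u_j)\quad\text{on }(g_j,d_j),\qquad \dot x=h_{\psi(x)}\quad\text{a.e.\ on }K .
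\end{equation}
The slope is prescribed as long as $x$ stays in one step of $\psi$, and for the rest of any gap during which it leaves that step. So \eqref{eq:path} has a unique solution, built step by step. On $[0,\ell]$ it uses only the $u_j$ with $g_j<\ell$. Until it reaches the level $y$ it uses only $\psi|_{[0,y]}$.

Let the $u_j$ be independent, uniform and independent of the environment. Then $x(\ell)$ is a stopping time for $\mathcal E_y\vee\sigma(u)$, and hence
\begin{equation}\label{eq:E}
\PP\big(\psi\text{ is not constant on }[x(\ell),x(\ell)+\eta]\big)\le\Lambda\eta,\qquad \ell,\eta\ge0 .
\end{equation}
Put $u'_j=u_j$ for early gaps, and take new independent uniform variables $u'_j$ for late gaps. With $x'=x[\psi,\theta,u']$, define
\[
\Gamma(\psi)=\inf_{\theta\in\Theta_n}L^{-2}\,\EE\big[(x(L)-x'(L))^2\big]\in[0,1].
\]
For the environment $\psi_0\equiv1$ of order $0$, the Cauchy--Schwarz inequality and \eqref{eq:c0} give
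\begin{equation}\label{eq:G0}
\Gamma(\psi_0)\ge24c_0^2L^{-2}\sum_{j\text{ late},\ d_j\le L}\Delta_j^2>0 .
\end{equation}

The next lemma identifies limits of paths. Environments are regarded as elements of the Skorokhod space.

\begin{lemma}\label{lem:closed}
Let $\psi$ and $\theta$ be of order $n$. Let $x^k\in\mathcal C$ be random paths which are affine on the gaps and satisfy \eqref{eq:E}. Assume that there are random sequences $u^k$ in $[0,1]$ and random functions $v^k$ with values in $[1,2]$ such that:
\begin{itemize}
\item[\textup{(i)}] for each $j$, the slope of $x^k$ on gap $j$ minus $f_{j,\psi(x^k(g_j))}(u^k_j)$ tends to $0$ in probability;
\item[\textup{(ii)}] $\dot x^k=v^k(x^k)$ a.e.\ on $K$, and $\int_0^y(1/v^k(z)-1/h_{\psi(z)})\,dz\to0$ in probability for each $y$.
\end{itemize}
Then every limit in law $(\psi,u,x)$ of $(\psi,u^k,x^k)$ satisfies $x=x[\psi,\theta,u]$.
\end{lemma}

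\begin{proof}
Let $0<\eta<g_j$. By \eqref{eq:E} at $\ell=g_j-\eta$, the probability that $\psi$ jumps at distance less than $\eta$ from $x^k(g_j)$ is at most $3\Lambda\eta$. This is an open condition on $(\psi,x^k)$, so the limit obeys the same bound. Hence $\psi$ is a.s.\ continuous at $x(g_j)$, and (i) passes to the limit. If $g_j=0$, this is immediate.

For a $1$-Lipschitz function $W$ with $W(0)=0$ we have
\begin{equation}\label{eq:cont}
\int_{K\cap[0,\ell]}W'(x)\dot x\,ds=W(x(\ell))-\sum_j\big[W(x(d_j\wedge\ell))-W(x(g_j\wedge\ell))\big].
\end{equation}
By dominated convergence, the right side is continuous in $(W,x)$ for locally uniform convergence. For $W=\int_0^\cdot dz/v^k(z)$ and $x=x^k$ it equals $|K\cap[0,\ell]|$. By (ii), the same holds in the limit with $W=\int_0^\cdot dz/h_{\psi(z)}$. This is the second equation in \eqref{eq:path}.
\end{proof}

\subsection{Replacing noise by oscillations}

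Let $r=r^\lambda$ be a process in $\{0,1\}$, independent of all the above, which is given by a fair coin toss at $y=0$ and by a new toss at each point of a Poisson process of rate $\lambda$. The following proposition is the heart of the proof.

\begin{prop}\label{prop:refine}
Let $\psi$ be an environment of order $n$, and put $\eps=2^{-n-1}$. Then $\psi+\eps r^\lambda$ is an environment of order $n+1$, and
\[
\liminf_{\lambda\to\infty}\Gamma(\psi+\eps r^\lambda)\ge\Gamma(\psi).
\]
\end{prop}

\begin{proof}
The first claim is clear. Take any sequence $\lambda\to\infty$ and any rules $\theta^\lambda\in\Theta_{n+1}$, and let $x,x'$ be the two paths in $\psi+\eps r$. We may assume that $\theta^\lambda\to\theta=(h_c,\mu_{j,c})$. It suffices to show that, along a subsequence, $(x,x')$ converges in law to the pair defined by $\psi$ and some rule $\tilde\theta\in\Theta_n$.

Note that \eqref{eq:E} holds for $\psi$ with a constant independent of $\lambda$, because $r$ can be added to $\mathcal E_0$. Let $\cH_\ell$ be generated by the whole of $\psi$, by $x(\ell)$ and $r$ up to $x(\ell)$, and by the $u_j$ with $g_j<\ell$. By the strong Markov property, given $\cH_\ell$ the process $r(x(\ell)+\cdot)$ is the same Markov chain started from $r(x(\ell))$, and it is independent of the remaining $u_j$.

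\medskip
\emph{Step 1: the new digits.} Put $b_j=r(x(g_j))$. We claim that, along a subsequence, there are numbers $q_{j,c}\in[p,1-p]$, $c\in D_n$, such that for every $\ell<g_j$,
\begin{equation}\label{eq:mix}
\PP(b_j=1\mid\cH_\ell)\to q_{j,c}\quad\text{uniformly on }\big\{\psi\equiv c\text{ on }[x(\ell),x(\ell)+2(g_j-\ell)]\big\}.
\end{equation}
By the tower property we may take $\ell$ close to $g_j$. If $g_j=0$, then $b_j$ is a fair toss and we set $q_{j,c}=1/2$. If $g_j$ is the right end of another gap and $\ell$ lies in that gap, then $x(g_j)$ is $\cH_\ell$-measurable and at least $x(\ell)+g_j-\ell$. So \eqref{eq:mix} holds with $q_{j,c}=1/2$.

Otherwise $K$ accumulates at $g_j$ from the left. Consider first $\psi\equiv c$. Then $(r(x(k)):k\in K)$ is an inhomogeneous Markov chain with two states. Its transition probabilities from $k$ to $k'\ge k+1/\lambda$ are all at least $p$. Indeed, with $y=x(k'-1/\lambda)$ we have $x(k')\in[y+1/\lambda,y+2/\lambda]$. Given $\cH_{k'-1/\lambda}$, the process $r$ takes a prescribed value throughout this interval with probability at least $\frac12(1-e^{-1})e^{-1}>p$.

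Fix $k\in K\cap[\ell,g_j)$. For every $N$, when $\lambda$ is large the chain makes $N$ such transitions between $k$ and $g_j$, and each contracts total variation by the factor $1-2p$. So \eqref{eq:mix} holds with $q_{j,c}$ a subsequential limit of $\PP(b_j=1)$. For general $\psi$, on the event in \eqref{eq:mix} the path evolves from $k$ to $g_j$ exactly as it does when $\psi\equiv c$. A diagonal argument completes the proof of the claim.

Now define $\tilde\theta\in\Theta_n$. Put
\[
1/\tilde h_c=\tfrac12\big(1/h_c+1/h_{c+\eps}\big),
\]
and let $\tilde\mu_{j,c}$ be the law of $(b+\xi)/2$, where $\PP(b=1)=q_{j,c}$ and, given $b$, the variable $\xi$ has law $\mu_{j,c+\eps b}$. By the law of large numbers for $r$, condition (ii) of Lemma \ref{lem:closed} holds for $\psi$ and $\tilde\theta$.

\medskip
\emph{Step 2: separation at one scale.} Put $\gamma=(c_0\eps)^4/8$. Let $\ell>\ell_0$ be a point at which gaps accumulate from the left, and let $k\in K\cap(\ell_0,\ell)$. Let $\hat x$ agree with $x$ on $[0,k]$ and use independent copies of the $u_j$ afterwards, in the same environment. We claim that there is $k'\in K\cap(k,\ell)$ such that, when $\psi$ is any constant $c$ and $\lambda$ is large,
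\begin{equation}\label{eq:sep}
\PP\big(\hat x(k')<x(k')-2(\ell-k')\mid\cH_k\big)\ge2\gamma .
\end{equation}
Only the value of $r(x(k))$ matters in the conditioning, and we fix it. The sums below run over the gaps in $[k,\ell]$. Put $\sigma^2=\sum\Delta_j^2>0$.

Let $(u,Z,\hat Z)$ be a limit in law of $(u,x(\ell)-x(k),\hat x(\ell)-x(k))$. The variable $u_j$ is independent of $\cH_{g_j}$. So by \eqref{eq:mix} all the $b_j$ and $u_j$ become independent in the limit; if a gap starts at $k$, its digit is constant. Using \eqref{eq:cont}, we may therefore write
\[
Z=\tilde h_c\,|K\cap[k,\ell]|+\sum\Delta_j\,f_{j,c+\eps b_j}(u_j),
\]
where $f$ belongs to the rule $\theta$. The pair $(Z,\hat Z)$ is exchangeable, and $\hat Z$ is independent of $u$. For $\Xi=\sum\Delta_j(u_j-\frac12)$, inequality \eqref{eq:c0} gives
\[
\EE[(Z-\hat Z)\Xi]=\EE[Z\Xi]\ge c_0\eps\sigma^2,\qquad\EE\,\Xi^2=\sigma^2/12 .
\]
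Hence $\EE(Z-\hat Z)^2\ge12c_0^2\eps^2\sigma^2$. Also $\EE(Z-\hat Z)^4\le16\,\EE(Z-\EE Z)^4\le48\sigma^4$. The Paley--Zygmund inequality and exchangeability yield
\[
\PP(\hat Z<Z-2c_0\eps\sigma)\ge3\gamma .
\]
The difference $x-\hat x$ changes by at most $\ell-k'$ between $k'$ and $\ell$. So \eqref{eq:sep} holds for any $k'$ with $3(\ell-k')\le2c_0\eps\sigma$.

\medskip
\emph{Step 3: absence of atoms.} Let $Q$ denote conditional probability given $\psi$, $r$ and the early $u_j$. We claim that for every late gap $j$,
\begin{equation}\label{eq:atoms}
\lim_{\eta\downarrow0}\limsup_{\lambda}\EE\Big[\sup_yQ\big(x(g_j)\in[y,y+\eta]\big)\Big]=0 .
\end{equation}
We argue scale by scale, as is done for controlled martingales in \cite{GPZ}.

Put $\ell=\sup\{d_i:d_i\le g_j\}$. By \eqref{eq:acc}, $\ell>\ell_0$; this is where the accumulation of jumps enters. On $[\ell,g_j]\subset K$ the path solves an autonomous equation with speed in $[1,2]$. Given the environment, the map $x(\ell)\mapsto x(g_j)$ therefore shrinks distances by a factor of at most $2$. So it suffices to prove \eqref{eq:atoms} for $x(\ell)$. If $\ell=d_i$ for some $i$, then gap $i$ is late, and the claim follows by conditioning on $x(g_i)$ and using the equicontinuity of the $F_\mu$.

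Otherwise gaps accumulate at $\ell$ from the left. Choose $k_1\in K\cap(\ell_0,\ell)$, and let $k_{i+1}=k_i'$ be given by Step 2 for $1\le i\le N$. Put $\delta_i=\ell-k_{i+1}$. Let $Q_i$ be the conditional law of $x(k_{i+1})$ given $\psi$, $r$ and the $u_j$ with $g_j<k_i$, and define
\[
G_i=\big\{Q_i\big([0,x(k_{i+1})-2\delta_i)\big)\ge\gamma\big\},\qquad\nu=\sum_{i=1}^N\1_{G_i}.
\]
The number $Q_i([0,y))$ depends on $r$ only through $r|_{[0,y]}$ and $x(k_i)$. Hence $G_i\in\cH_{k_{i+1}}$.

Let $H\in\cH_{k_1}$ be the event that $\psi$ is constant on $[x(k_1),x(k_1)+2(\ell-k_1)]$. On $H$, for large $\lambda$, inequality \eqref{eq:sep} says that the variable $Q_i([0,x(k_{i+1})-2\delta_i))$ has conditional mean at least $2\gamma$ given $\cH_{k_i}$. So $\PP(G_i\mid\cH_{k_i})\ge\gamma$ on $H$. By \eqref{eq:E} and Chebyshev's inequality for the martingale $\sum_i(\1_{G_i}-\PP(G_i\mid\cH_{k_i}))$,
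\begin{equation}\label{eq:nu}
\PP(\nu<\gamma N/2)\le2\Lambda(\ell-k_1)+\frac1{\gamma^2N}.
\end{equation}

Now fix $y$ and $\eta\le\delta_N$. If $x(\ell)\in[y,y+\eta]$, then $x(k_{i+1})\in I_i:=[y-2\delta_i,y]$ for all $i$. If moreover $G_i$ occurs, then $Q_i(I_i)\le1-\gamma$, since $I_i$ is disjoint from $[0,x(k_{i+1})-2\delta_i)$. By successive conditioning, the product $\prod_i\1_{I_i}(x(k_{i+1}))/Q_i(I_i)$, with $0/0=0$, has $Q$-expectation at most $1$. Hence, for every $y$,
\[
Q\big(x(\ell)\in[y,y+\eta]\big)\le(1-\gamma)^{\gamma N/2}+Q(\nu<\gamma N/2).
\]
Combine this with \eqref{eq:nu}, and take $k_1$ close to $\ell$ and $N$ large. This proves \eqref{eq:atoms}.

\medskip
\emph{Step 4: the limit pair.} A \emph{sample} $e$ is a gap $j$ together with one of the two paths, which we denote by $x^e$. An early gap, on which the paths agree, gives only one sample. Let $y_e=x^e(g_j)$, let $s_e$ be the slope of $x^e$ on the gap, and put
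\[
\tilde u_e=F_{\tilde\mu_{j,\psi(y_e)}}\big(2^n(s_e-\psi(y_e))\big).
\]
With these variables, condition (i) of Lemma \ref{lem:closed} holds exactly for $\tilde\theta$. By that lemma, it remains to show that the $\tilde u_e$ become independent, uniform and independent of $\psi$. Equivalently, we need
\begin{equation}\label{eq:indep}
\EE\Big[\Phi(\psi)\prod_{e\in\mathcal I}\chi_e(\tilde u_e)\Big]\to0
\end{equation}
for bounded measurable $\Phi$, finite nonempty sets $\mathcal I$ of samples, and continuous $\chi_e$ with $\int_0^1\chi_e=0$.

For distinct samples we have
\begin{equation}\label{eq:apart}
\lim_{\eta\downarrow0}\limsup_\lambda\PP(|y_e-y_{e'}|\le2\eta)=0 .
\end{equation}
For late samples on different paths this follows from \eqref{eq:atoms}, as $x$ and $x'$ are independent under $Q$. In all other cases the samples lie on one path, and $|y_e-y_{e'}|$ is at least the distance between the left ends of their gaps.

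If $\mathcal I$ consists of a single sample with $g_j=0$, then \eqref{eq:indep} is immediate. Otherwise take $\eta$ small. For $e\in\mathcal I$ with $g_j>0$, put $z_e=x^e(g_j-\eta)$ and
\[
B_e=\{y_{e'}<z_e\text{ for all }e'\in\mathcal I\setminus\{e\}\}\cap\{\psi\text{ is constant on }[z_e,z_e+2\eta]\}.
\]
These events are disjoint. By \eqref{eq:apart} and \eqref{eq:E}, the probability of their union tends to $1$ as $\lambda\to\infty$ and then $\eta\to0$.

By symmetry suppose that $x^e=x$. Let $\cH$ be generated by $\cH_{g_j-\eta}$ and all the late $u_i'$. The latter are independent of $(\psi,r,u)$, so \eqref{eq:mix} remains valid given $\cH$. The variable
\[
\1_{B_e}\,\Phi(\psi)\prod_{e'\ne e}\chi_{e'}(\tilde u_{e'})
\]
is $\cH$-measurable. Indeed, if $e$ is late and $\eta<g_j-\ell_0$, then $\cH$ determines both paths below the level $z_e$, together with their slopes on the gaps entered below that level. If $e$ is early, then $B_e$ is empty unless all samples in $\mathcal I$ are early, and then only $x$ is involved.

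On $B_e$, with $c=\psi(z_e)$, the conditional law of $2^n(s_e-c)$ given $\cH$ converges uniformly to $\tilde\mu_{j,c}$, by \eqref{eq:mix} and the definition of $\tilde\theta$. So $\EE[\chi_e(\tilde u_e)\mid\cH]\to0$ uniformly on $B_e$. Summing over $e$ and letting $\eta\to0$ gives \eqref{eq:indep}.
\end{proof}

\subsection{Construction of the coefficient}\label{sec:constr}

To obtain a continuous coefficient we smooth the environment after each refinement. Given $\psi$ of order $n$, let $\psi^{[\kappa]}$ start from $\psi(0)$. At each point of an independent Poisson process of rate $\kappa$, let it move by $2^{-n}$ towards the current value of $\psi$, unless it already equals that value. This is an environment of order $n$, and all its jumps have size $2^{-n}$. For fixed $\eta>0$ and a fixed bounded interval, with probability tending to $1$ as $\kappa\to\infty$,
\begin{equation}\label{eq:chase}
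\text{$\psi^{[\kappa]}$ catches up with $\psi$ within distance $\eta$ after each jump of $\psi$, and before the next one.}
\end{equation}

\begin{lemma}\label{lem:smooth}
We have $\liminf_{\kappa\to\infty}\Gamma(\psi^{[\kappa]})\ge\Gamma(\psi)$.
\end{lemma}

\begin{proof}
Take rules $\theta^\kappa\to\theta$ in $\Theta_n$. The paths $x^\kappa=x[\psi^{[\kappa]},\theta^\kappa,u]$ satisfy \eqref{eq:E} for $\psi$, because the new Poisson process can be added to $\mathcal E_0$. By \eqref{eq:E} at $g_j-\eta$ and \eqref{eq:chase}, the environments $\psi^{[\kappa]}$ and $\psi$ agree at $x^\kappa(g_j)$ with probability tending to $1$. So Lemma \ref{lem:closed}(i) holds with the variables $u_j$, and (ii) follows from \eqref{eq:chase}. The same is true with $u'$. Hence the pair of paths converges in law to the pair defined by $\psi$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
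We now let the path of $A$ vary, and we set $\Gamma=0$ on $\{\rho\ge T\}$. As an infimum over $\Theta_n$ of a jointly measurable function, $\Gamma(\psi)$ is a random variable by the projection theorem. By \eqref{eq:G0}, $\beta:=\frac12\e\,\Gamma(\psi_0)>0$.

\medskip
\emph{The coefficient.} We construct environments $\psi_n$ of order $n$, independent of $\F$, whose jumps have size $2^{-n}$ and for which $\e\,\Gamma(\psi_n)>\beta$. Given $\psi_n$, put
\[
\psi_{n+1}=\big(\psi_n+2^{-n-1}r^\lambda\big)^{[\kappa]} .
\]
By Proposition \ref{prop:refine}, Lemma \ref{lem:smooth} and Fatou's lemma, we have $\e\,\Gamma(\psi_{n+1})>\beta$ if the integer $\lambda$, and then the integer $\kappa$, are large enough. The jumps of $\psi_n+2^{-n-1}r^\lambda$ are a.s.\ at most $2^{-n}$. So by \eqref{eq:chase} we may also arrange that $|\psi_{n+1}-\psi_n|\le2^{1-n}$ on $[0,n]$ with probability at least $1-2^{-n}$. By the Borel--Cantelli lemma, $\psi_n$ converges a.s.\ locally uniformly. The limit has values in $[1,2]$, and it is continuous because the jumps of $\psi_n$ tend to $0$.

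Let $x^n,x'^n$ be the two paths in $\psi_n$ for the rule in which $h_c=c$ and every $\mu_{j,c}$ is Lebesgue measure. They are defined for every path of $A$. Put
\[
\Psi(\omega,x,x')=\1_{\{\rho<T\}}L^{-2}(x(L)-x'(L))^2\in[0,1].
\]
The mean of $\Psi(\cdot,x^n,x'^n)$ exceeds $\beta$ for every $n$. By the reverse Fatou lemma we can fix a realization of $(\psi_n)$ which converges locally uniformly to a continuous function $\varphi$, and for which the mean of $\Psi(\cdot,x^n,x'^n)$ over $(\omega,u,u')$ stays bounded away from $0$ along a subsequence. From now on $\psi_n$ and $\varphi$ are deterministic.

\medskip
\emph{The two solutions.} Let $P_n(\omega,\cdot)$ be the law of $(x^n,x'^n)$ on the compact metric space $\mathcal C^2$. By compactness for stable convergence \cite{JM1}, there are a further subsequence and a probability kernel $P_\infty$ such that
\begin{equation}\label{eq:stable}
\e\int\Phi(\omega,z)\,P_n(\omega,dz)\to\e\int\Phi(\omega,z)\,P_\infty(\omega,dz)
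\end{equation}
for all bounded measurable $\Phi$ which are continuous in $z\in\mathcal C^2$. Equip $\Omega\times\mathcal C^2$ with the measure $\p(d\omega)P_\infty(\omega,dx,dx')$, and put $S_t=x(A_t)$ and $S'_t=x'(A_t)$.

By \eqref{eq:path}, $|\dot x^n(s)-\psi_n(x^n(g(s)))|\le2^{-n}$ for a.e.\ $s$. Apply \eqref{eq:stable} to $\Phi=|x(\ell)-\int_0^\ell\varphi(x(g(s)))\,ds|$. It follows that $x$, and likewise $x'$, solves \eqref{eq:x} a.s. So $S$ and $S'$ solve \eqref{eq:S}. Taking $\Phi=\Psi$ shows that $S_T\ne S'_T$ with positive probability.

It remains to check that the usual augmentation of $\F_t\vee\sigma(S_s,S'_s:s\le t)$ defines an extension. Let $\Phi$ be a bounded continuous function of finitely many $S_s,S'_s$ with $s\le t$. The paths $x^n,x'^n$ on $[0,A_t]$ involve only the gaps with $T_j\le t$, and $\F_t$ determines which of these are early. So $\int\Phi\,dP_n$ is $\F_t$-measurable. By \eqref{eq:stable} it converges weakly in $L^2$ to $\int\Phi\,dP_\infty$, which is therefore $\F_t$-measurable too. Consequently, the increments after time $t$ of any $(\F_t)$-martingale are orthogonal to $\1_C\Phi$ for all $C\in\F_t$. By a monotone class argument and right-continuity, every $(\F_t)$-martingale is a martingale in the larger filtration.
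\end{proof}

\end{document}
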